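\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\Ord}{\operatorname{\mathbf{ord}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\idy}{\mathfrak{y}}
\newcommand{\Dsym}{\hat{D}_n^{sym}}
\newcommand{\Dnn}{\hat{D}_n^{n}}

\title{A short proof of the classification of quasi-elliptic rings by Schur pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

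\begin{document}
\maketitle

\begin{abstract}
A.~Zheglov classified quasi-elliptic rings of commuting operators, of any rank and in any number of variables, by their Schur pairs. We give a short proof of this theorem, including the relative case. The Schur operator is given by one explicit formula, and the equivalence relations on rings and on pairs are compared without any description of admissible operators.

The same formula applies to Zheglov's refinement for rings of rank one. We prove the refinement over any field of characteristic zero, with linear changes of variables understood algebraically. An example shows that it fails if these changes must be given by convergent series.
\end{abstract}

\tableofcontents

\section{Introduction}

A commutative ring $B$ of ordinary differential operators containing a monic operator of positive order is conjugate, by a pseudo-differential operator, to a ring $A$ of operators with constant coefficients. The conjugating operator moves the space of polynomials $K[\partial]$ to an $A$-module $W$, and $B$ can be recovered from the \emph{Schur pair} $(A,W)$. This goes back to Schur \cite{Schur} and Sato \cite{Sato}, and was made into a classification by Mulase \cite{Mu}; see \cite{Q} for the relative case. The study of several variables along these lines was begun by Parshin \cite{P1}, \cite{P2}. Zheglov introduced quasi-elliptic rings and classified them by Schur pairs, first for two variables \cite{Z1} and then, building on work with Burban \cite{BZ}, for any number of variables \cite[Th.~8.1]{Z}.\footnote{Statements of \cite{Z} are numbered as in the arXiv version.} Our main aim is a simple proof of this last result, which is theorem \ref{T:main} below.

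The proof in \cite{Z}, the only one we know of, has two long parts. The first is the construction of the Schur operator. The given operators are normalized by two successive conjugations, and the remaining terms are removed by an infinite product, each factor of which solves an overdetermined system of differential equations \cite[Lem.~5.2, Th.~5.1]{Z}. The second is the comparison of the equivalence relations. It uses a factorization of admissible operators \cite[Lem.~5.3, Prop.~8.1]{Z}. This factorization rests on a second Schur theorem, involving Cohen--Macaulay modules \cite[Th.~7.1]{Z}, and that theorem rests on a description of units obtained from the Sato theory of a bimodule \cite[Lem.~3.1, Th.~6.1, Cor.~6.1]{Z}.

We replace these two parts as follows.
\begin{enumerate}
\item Let $L_1,\dots,L_n$ be the commuting first order roots of the given operators. Then
\begin{equation}\label{E:R}
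R=\sum_{k\in\N^n}\frac{x^k}{k!}\,\nabla^k(1)\big|_{x=0},
\qquad\text{where}\quad \nabla_i(M)=L_iM-M\partial_i ,
\end{equation}
satisfies $RL_iR^{-1}=\partial_i$. This follows from the binomial theorem and a triangularity argument. Nothing is normalized and no differential equation is solved.
\item If $S$, $S'$ are the Sato operators of two pairs, the substitution $U=STS'^{-1}$ turns the definition of equivalence of pairs into the definition of equivalence of rings. The structure of the admissible operator $T$ plays no role.
\end{enumerate}

The other ingredients are known, and we include their short proofs. The extraction of roots is Schur's argument, as in \cite[Lem.~5.1]{Z}. The stabilizer lemma and the recursion for the Sato operator are classical, see \cite[Prop.~1,~2]{P2}, \cite[\S 2]{Z1}, \cite[Th.~6.1]{Z}. The idea of specifying an operator by its action on monomials is taken from \cite[\S 5]{BZ}. An identity of the same kind as our \eqref{E:values} is used in the proof of \cite[Th.~7.1]{Z}, for an operator constructed there recursively in a different ring. The only fact we use without proof is that the rings appearing in the statement of the theorem are associative.

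There is a second classification theorem in \cite{Z}, Th.~8.2, for rings of rank one up to a coarser equivalence. It involves linear changes of variables in infinite series, which must be given a meaning. In \cite{Z} this is done by convergence over a complete field. We do not prove that version, because it is false in the stated generality (example \ref{Ex:counter}). With an algebraic definition of the changes the statement holds over every field of characteristic zero, and it follows quickly from \eqref{E:R} (theorem \ref{T:rankone}). The proof of theorem \ref{T:main} is independent of this discussion.

\smallskip

Sections \ref{S:rings} and \ref{S:qe} contain the definitions and two elementary lemmas. Section \ref{S:Schur} treats the Schur theory and section \ref{S:Sato} the Sato theory. The classification theorems are proved in section \ref{S:class}.

\subsection{List of notations}

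1. $K$ is a field of characteristic zero, $K_y=K[[y_1,\dots,y_m]]$ with $m\ge0$, and $\idy=(y_1,\dots,y_m)$. A bar means setting $y=0$. Rings are $K$-algebras with unity. For $m=0$, everything said below about $\idy$ may be ignored.

2. $e_1,\dots,e_n$ is the standard basis of $\Z^n$, and $|k|=k_1+\dots+k_n$. We write $a\le k$ for the componentwise order. We write $a\prec k$ if the last non-zero entry of $k-a$ is positive; this is a well-ordering of $\N^n$.

3. $X_{\le d}=\{P\in X\mid \Ord P\le d\}$ for a space of operators $X$.

4. Our $V$ is $V_n\cap\Pi_n$ in the notation of \cite{Z}. The other rings have the same names as there.

\section{The rings $\Dsym$, $\hat{D}_n$, $\Pi_n$ and their order functions}\label{S:rings}

Consider formal series
\[
P=\sum\alpha_{a,b,k}\,x^ay^b\partial^k,\qquad
\alpha_{a,b,k}\in K,\quad a\in\N^n,\quad b\in\N^m,\quad k\in\N^{n-1}\times\Z .
\]
Put $\Ord P=\sup(|k|-|a|-|b|)$ and $\ord_nP=\sup k_n$, the suprema being taken over the non-zero terms. Define
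\begin{align*}
\Pi_n&=\{P\mid \Ord P<\infty,\ \ord_nP<\infty\},\\
\Dsym&=\{P\mid \Ord P<\infty,\ P\text{ has no negative powers of }\partial_n\},\\
\hat{D}_n&=\Pi_n\cap\Dsym,\qquad \Dnn=\{P\in\hat{D}_n\mid P\text{ is free of }\partial_n\}.
\end{align*}
These are associative rings under the Leibniz rule \cite[Th.~5.3]{BZ}, \cite[\S\S 2,3]{Z}, and both order functions are subadditive on products.

The commutators $[\partial_i,P]$ and $[P,x_n]$ are the formal derivatives of $P$ with respect to $x_i$ and $\partial_n$. So $P$ is free of $x$ iff it commutes with all $\partial_i$, and $P$ is free of $\partial_n$ iff it commutes with $x_n$. In particular, \emph{each of these two properties passes from an invertible operator to its inverse.}

Let $V\subset\Pi_n$ be the commutative domain of operators free of $x$. We have $V=F\oplus V_-$, where $F=V\cap\hat{D}_n$ and $V_-=\{v\in V\mid\ord_nv<0\}$. The component of $v$ in $F$ is denoted by $v_+$. The kernel of the map $P\mapsto P|_{x=0}$ is a right ideal, so
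\[
v\diamond P:=(vP)|_{x=0}
\]
is a $K_y$-linear right action of $\Pi_n$ on $V$. For $m=0$ the same formula defines an action of $\Dsym$ on $F=K[\partial]:=K[\partial_1,\dots,\partial_n]$.

Write $P=\sum_k\frac{x^k}{k!}P_{(k)}$, with \emph{slices} $P_{(k)}$ free of $x$. By the Leibniz rule,
\begin{equation}\label{E:slices}
\partial^k\diamond P=\sum_{a\le k}\binom{k}{a}P_{(a)}\,\partial^{k-a},\qquad k\in\N^n .
\end{equation}

\begin{lem}\label{L:action}
\begin{enumerate}
\item An operator $P$ is determined by the elements $\partial^k\diamond P$, $k\in\N^n$.
\item An operator $P\in\Pi_n$ lies in $\hat{D}_n$ iff $F\diamond P\subset F$.
\item Every degree-preserving linear automorphism of $K[\partial]$ has the form $f\mapsto f\diamond U$, where $U$ is a unit of $\Dsym$, free of $y$, with $\Ord U^{\pm1}\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
The system \eqref{E:slices} is unitriangular in the slices, which gives item 1. If all its left hand sides lie in $F$, then so do all slices. This gives the non-trivial half of item 2. If we prescribe polynomials of degree $\le|k|$ as the left hand sides, the solution has $\deg P_{(k)}\le|k|$, that is, $\Ord P\le0$. Doing this for an automorphism and for its inverse, we get two operators which are mutually inverse by item 1.
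\end{proof}

\section{$\Gamma$-order and quasi-elliptic rings}\label{S:qe}

An operator $P\in\Pi_n$ is \emph{monic of $\Gamma$-order $k$} if $P=\partial^k+\sum_{a\prec k}p_a(x,y)\partial^a$. If in addition $\Ord P=|k|$, we say for short that $P$ has \emph{type $k$}. For example, $P$ has type $le_n$ iff $\ord_n(P-\partial_n^l)<l$ and $\Ord P\le l$.

\begin{lem}\label{L:types}
Types add under multiplication, and the operators of type $0$ form a group. In particular, conjugation by an operator of type $0$ preserves types.
\end{lem}

\begin{proof}
The order $\prec$ is compatible with addition, the extra terms in the Leibniz rule have smaller exponents of $\partial$, and $\Ord$ is subadditive. Hence types add. An operator of type $0$ is $1-N$ with $\Ord N\le0$ and $\ord_nN<0$. Its inverse $\sum_{r\ge0}N^r$ has the same form.
\end{proof}

The next definition collects \cite[Def.~4.4, 6.8, 8.1]{Z}.

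\begin{defin}
A \emph{quasi-elliptic system} consists of commuting operators $P_1,\dots,P_n\in\Pi_n$, where $P_i$ has type $e_i+l_ie_n$ with $l_i\ge0$ for $i<n$, and $P_n$ has type $le_n$ with $l>0$. A commutative subring of $\Pi_n$ is \emph{quasi-elliptic} if it contains such a system.

The \emph{rank} of a quasi-elliptic ring $B\subset\hat{D}_n$ is $\dim_{\Quot B}(F\otimes_B\Quot B)$; here $B$ is a domain by corollary \ref{C:Schur} below. Two such rings are \emph{equivalent} if they are conjugate by a unit of $\Dnn$.
\end{defin}

\section{Schur theory}\label{S:Schur}

\subsection{Roots}

\begin{lem}\label{L:roots}
For a quasi-elliptic system $P_1,\dots,P_n$ there are commuting operators $L_i\in\Pi_n$ of types $e_i$ such that $P_n=L_n^l$ and $P_i=L_iL_n^{l_i}$ for $i<n$. The families $(P_i)$ and $(L_i)$ have the same centralizer in $\Pi_n$.
\end{lem}

\begin{proof}
Suppose that $L$ has type $e_n$ and that $P_n-L^l$ has highest $\partial_n$-term $c\,\partial_n^s$, $c\in\Dnn$. Then $s<l$ and $\Ord c\le l-s$. So $L'=L+l^{-1}c\,\partial_n^{s-l+1}$ has type $e_n$, and $\ord_n(P_n-L'^{\,l})<s$. Starting from $L=\partial_n$ and iterating, we obtain $L_n$ of type $e_n$ with $L_n^l=P_n$. By lemma \ref{L:types}, $L_n=(L_n\partial_n^{-1})\partial_n$ has an inverse of type $-e_n$. Thus $L_i:=P_iL_n^{-l_i}$ has type $e_i$ for $i<n$.

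If $[Q,L_n]$ has highest $\partial_n$-coefficient $c\ne0$, then
\[
[Q,P_n]=\sum_{j=0}^{l-1}L_n^j\,[Q,L_n]\,L_n^{l-1-j}
\]
has highest $\partial_n$-coefficient $lc\neq0$. So whatever commutes with $P_n$ commutes with $L_n$. It follows that the $L_i$ commute and that the two centralizers coincide.
\end{proof}

\subsection{An explicit Schur operator}

\begin{prop}\label{P:Schur}
Let $L_1,\dots,L_n\in\Pi_n$ be commuting operators of types $e_1,\dots,e_n$. Then formula \eqref{E:R} defines a unit $R$ of $\Pi_n$ such that $RL_iR^{-1}=\partial_i$ and
\begin{equation}\label{E:values}
\partial^k\diamond R=1\diamond L^k,\qquad k\in\N^n .
\end{equation}
Moreover, $R=S^{-1}U$, where $S$ has type $0$ and $U$ is a unit of $\Dnn$ with $\Ord U^{\pm1}\le0$.
\end{prop}

\begin{proof}
We have $\nabla_i(M)=(L_i-\partial_i)M+[\partial_i,M]$ and $\ord_n(L_i-\partial_i)\le0$. So $\nabla_i$ raises $\Ord$ by at most one and does not raise $\ord_n$. Hence $\Ord R\le0$ and $\ord_nR\le0$.

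Left multiplication by $L_i$ is the sum of $\nabla_i$ and right multiplication by $\partial_i$, and all these maps commute with each other. The binomial theorem gives
\[
L^k=\sum_{a\le k}\binom ka\nabla^a(1)\,\partial^{k-a}.
\]
Setting $x=0$ and comparing with \eqref{E:slices}, we get \eqref{E:values}. Therefore
\[
\partial^k\diamond(\partial_iR)=1\diamond(L^kL_i)=\partial^k\diamond(RL_i)
\]
for all $k$, and $\partial_iR=RL_i$ by lemma \ref{L:action}(1).

It remains to invert $R$. Write $R=U+R_-$ with $U\in\Dnn$ and $\ord_nR_-<0$. The element $1\diamond L^k$ has type $k$, while $\ord_n(\partial^k\diamond R_-)<k_n$. So $\partial^k\diamond U$ has type $k$ by \eqref{E:values}. Thus, for every $d$, the operator $\bar U$ acts on the polynomials of degree $\le d$ by a unitriangular matrix. By lemma \ref{L:action}(1),(3), $\bar U$ has an inverse with $\Ord\bar U^{-1}\le0$, and this inverse is free of $\partial_n$. Now $\bar U^{-1}U=1-N$, where $N\in\Dnn$, $\Ord N\le0$ and $\bar N=0$. The series $\sum N^r$ converges $\idy$-adically. Hence $U$ is a unit of $\Dnn$ with $\Ord U^{-1}\le0$. Finally, $RU^{-1}=1+R_-U^{-1}$ has type $0$, and we let $S$ be its inverse.
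\end{proof}

\begin{cor}\label{C:Schur}
Let $C$ be the centralizer in $\Pi_n$ of a quasi-elliptic system $P_1,\dots,P_n$, and let $R$ be the operator \eqref{E:R} built from its roots.
\begin{enumerate}
\item $RCR^{-1}=V$, $\;RP_nR^{-1}=\partial_n^l$, and $RP_iR^{-1}=\partial_i\partial_n^{l_i}$ for $i<n$.
\item If all $P_i$ lie in $V$, then $C=V$.
\end{enumerate}
\end{cor}

\begin{proof}
Item 1 holds because $C$ is the centralizer of the $L_i$ and $V$ is the centralizer of the $\partial_i$. In particular, $C$ is commutative. In item 2 we have $V\subset C$. So every element of $C$ commutes with the $\partial_i$ and lies in $V$.
\end{proof}

\section{Sato theory}\label{S:Sato}

\subsection{Schur pairs}

By the \emph{span} of a subset of $V$ we mean the $\idy$-adic closure in $V$ of its $K_y$-linear span. Thus $F$ is the span of the monomials $\partial^k$, $k\in\N^n$. For $m=0$ this is the usual linear span.

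\begin{defin}\label{D:pair}
A subspace $W\subset V$ \emph{belongs to the big cell} if
\begin{itemize}
\item[(a)] $W$ is the span of elements $w_k$, $k\in\N^n$, where $w_k$ is monic of $\Gamma$-order $k$;
\item[(b)] $\dim_K\overline{W_{\le d}}=\dim_K\overline{F_{\le d}}$ for all $d\in\Z$.
\end{itemize}
A \emph{quasi-elliptic Schur pair} $(A,W)$ consists of such a space $W$ and a quasi-elliptic ring $A\subset V$ with $WA\subset W$. Its \emph{rank} is $\dim_{\Quot A}(W\otimes_A\Quot A)$.

A unit $T$ of $\Pi_n$ is \emph{admissible} if $\ord_nT=0$ and $T^{-1}\partial_iT\in V$ for all $i$. Two pairs are \emph{equivalent} if $A'=T^{-1}AT$ and $W'=W\diamond T$ for an admissible $T$.
\end{defin}

\begin{rem}
These are the pairs of \cite[Th.~8.1]{Z}. In the terms used there, (a) says that $W$ is a 1-space with $\Supp W=F$. Condition (b) says that $W\in\mathsf{Gr}_\mu(V_n)$ with $\mu=0$, which is the index in both constructions of \cite[\S 6.3]{Z}.

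Two conventions matter only for $m>0$. First, spans have to be closed, since $F$ itself contains series such as $\sum_s y_1^s\partial_1^s$ when $n>1$. Second, \cite{Z} also calls $A$ a 1-space, which asks for a basis of $A$ with distinct leading monomials modulo $\idy$. For $m=0$ this is automatic: as $w_0A\subset W$, the leading exponents of $A$ lie in the well-ordered set $\N^n$. For $m>0$ we do not require it, since no matching condition is put on the rings; consider $A=B=K_y[\partial_1^2,y_1\partial_1^3]$ for $n=1$. Requiring it on both sides merely restricts the bijection below.
\end{rem}

\subsection{The Sato theorem}

\begin{prop}\label{P:Sato}
A subspace $W\subset V$ belongs to the big cell iff $W=F\diamond S$ for an operator $S$ of type $0$. This operator is unique.
\end{prop}

\begin{proof}
If $S$ has type $0$, then $v\mapsto v\diamond S$ is a $K_y$-linear automorphism of $V$ preserving $\Ord$, types and the subspace $V_-$. So $F\diamond S$ satisfies (a), with $w_k=\partial^k\diamond S$, and (b), and we have $V=(F\diamond S)\oplus V_-$. If $F\diamond S=F\diamond S'$ with $S'$ of type $0$, then $S'S^{-1}$ has type $0$ and lies in $\hat{D}_n$ by lemma \ref{L:action}(2), so it equals $1$.

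Conversely, let $W$ belong to the big cell. We claim that
\begin{equation}\label{E:split}
W\cap V_-=0,\qquad (W_{\le d})_+=F_{\le d}\quad\text{for all }d.
\end{equation}
Modulo $\idy^NV$, an element $w\in W$ is a finite combination of the $w_k$. Looking at the $\prec$-largest index in this combination, we see that $w_+\in\idy^NV$ implies $w\in\idy^NV$. Hence $W\cap V_-=0$. Also, the projection $\overline{W_{\le d}}\to\overline{F_{\le d}}$ is injective, and so bijective by (b). This proves \eqref{E:split} for $m=0$.

For $m>0$, let $f\in F_{\le d}$, and let $\sum_{|b|=N}y^bf_b$ be its part of lowest degree in $y$. Choose $v_b\in W_{\le d+N}$ with $(\bar v_b)_+=f_b$. Then $v=\sum y^bv_b$ lies in $W_{\le d}$, and $f-v_+\in\idy^{N+1}V$. Iterating and summing, we get a series $w$ with $\Ord w\le d$ and $w_+=f$. It lies in $V$, and hence in the closed subspace $W$. This proves \eqref{E:split}.

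We now choose slices with $\Ord S_{(k)}\le|k|$ by induction on $|k|$. Take $S_{(0)}\in W_{\le0}$ with $(S_{(0)})_+=1$. For $k\ne0$, formula \eqref{E:slices} reads $\partial^k\diamond S=S_{(k)}+r_k$, where $r_k\in V_{\le|k|}$ is already known. Take $w\in W_{\le|k|}$ with $w_+=(r_k)_+$ and put $S_{(k)}=w-r_k\in V_-$. The resulting operator $S$ has type $0$, and all $\partial^k\diamond S$ lie in $W$. So $F\diamond S\subset W$. Equality follows from $V=(F\diamond S)\oplus V_-$ and $W\cap V_-=0$.
\end{proof}

We call $S$ the \emph{Sato operator} of $W$.

\section{Classification theorems}\label{S:class}

\subsection{Rings of arbitrary rank}

\begin{thm}[{Zheglov, \cite[Th.~8.1]{Z}}]\label{T:main}
Let $n\ge1$ and $m\ge0$. Assign to a quasi-elliptic Schur pair $(A,W)$ with Sato operator $S$ the ring $B=SAS^{-1}$. For every $r$, this induces a bijection from the equivalence classes of quasi-elliptic Schur pairs of rank $r$ to the equivalence classes of quasi-elliptic rings $B\subset\hat{D}_n$ of rank $r$.
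\end{thm}

\begin{proof}
\emph{The ring of a pair.} We have $F\diamond B=(WA)\diamond S^{-1}\subset F$, so $B\subset\hat{D}_n$ by lemma \ref{L:action}(2). The ring $B$ is quasi-elliptic by lemma \ref{L:types}. The map $f\mapsto f\diamond S$ identifies the $B$-module $F$ with the $A$-module $W$, so the ranks agree.

\emph{Every class of rings occurs.} Let $B_0\subset\hat{D}_n$ be quasi-elliptic. Corollary \ref{C:Schur}(1) and proposition \ref{P:Schur} give $R=S^{-1}U$ such that $A=RB_0R^{-1}$ is a quasi-elliptic subring of $V$. The ring $B=SAS^{-1}=UB_0U^{-1}$ lies in $\hat{D}_n$ and is equivalent to $B_0$. The space $W=F\diamond S$ belongs to the big cell, and $WA=(F\diamond B)\diamond S\subset W$. So $B$ is the ring of the pair $(A,W)$.

\emph{Two pairs are equivalent iff their rings are.} Let $(A,W)$, $(A',W')$ have Sato operators $S$, $S'$ and rings $B$, $B'$. The formula
\[
U=STS'^{-1}
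\]
defines a bijection $T\leftrightarrow U$ of the set of units of $\Pi_n$. It preserves $\ord_n$, and
\[
A'=T^{-1}AT\iff B'=U^{-1}BU,\qquad\quad W'=W\diamond T\iff F\diamond U=F .
\]
If $T$ is an equivalence of the pairs, then $U\in\hat{D}_n$ by lemma \ref{L:action}(2), and $\ord_nU=0$. So $U$ is free of $\partial_n$, and then so is $U^{-1}$. Thus $U$ is an equivalence of the rings.

Conversely, let $U$ be a unit of $\Dnn$ with $B'=U^{-1}BU$. Then $F\diamond U=F$ and $\ord_nU=0$. Hence $A'=T^{-1}AT$, $W'=W\diamond T$ and $\ord_nT=0$. Since $\partial_i$ commutes with $A$, the operator $T^{-1}\partial_iT$ commutes with $A'$. By corollary \ref{C:Schur}(2) it lies in $V$. So $T$ is admissible.
\end{proof}

\subsection{Rings of rank one}

From now on $m=0$, as in \cite[Th.~8.2]{Z}. Then $V=K[[t_1,\dots,t_{n-1}]]((\partial_n^{-1}))$ with $t_i=\partial_i\partial_n^{-1}$. In this presentation $\Ord$ is the degree in $\partial_n$, so it is additive on products in $V$.

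\begin{defin}\label{D:weak}
Two quasi-elliptic rings in $\hat{D}_n$ are \emph{weakly equivalent} if they are conjugate by a unit $U$ of $\Dsym$ with $\Ord U^{\pm1}\le0$.

An \emph{algebraic linear change} of $(A,W)$ is an $\Ord$-preserving $K$-algebra homomorphism $\varphi$, from the algebra generated by $A$, $W$ and $\partial_1,\dots,\partial_n$ to $V$, which maps the vector space $\langle\partial_1,\dots,\partial_n\rangle$ onto itself. Two pairs are \emph{weakly equivalent} if the second is obtained from the first by a finite chain of moves
\[
(A,W)\mapsto(T^{-1}AT,\,W\diamond T),\qquad (A,W)\mapsto(\varphi(A),\varphi(W)),
\]
with $T$ admissible and $\varphi$ an algebraic linear change.
\end{defin}

This differs from \cite[Def.~8.2]{Z} in one point. There a linear substitution is extended from polynomials to $A$ and $W$ by summing series over a complete field \cite[Def.~6.10, Rem.~6.2]{Z}. Here any $\Ord$-preserving extension is allowed.

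\begin{lem}\label{L:theta}
If $T$ is admissible, then $\theta(v)=T^{-1}vT$ is an $\Ord$-preserving endomorphism of the algebra $V$, and $v\diamond T=u\,\theta(v)$ with $u=1\diamond T\neq0$.
\end{lem}

\begin{proof}
The operators $\theta(\partial_i)$ and $\theta(\partial_n^{-1})$ are free of $x$. Every $v\in V$ is a polynomial in the $\partial_i$ and $\partial_n^{-1}$ up to terms of arbitrarily low $\ord_n$, and $\theta$ changes $\ord_n$ by a bounded amount. So $\theta(v)\in V$. The difference $\Ord\theta(v^r)-\Ord v^r=r(\Ord\theta(v)-\Ord v)$ is bounded in $r$, so it is zero. Finally, $v\diamond T=1\diamond(T\theta(v))=u\,\theta(v)$, and $u\ne0$ because $T$ is invertible.
\end{proof}

\begin{thm}\label{T:rankone}
Let $m=0$. The map of theorem \ref{T:main} induces a bijection between the weak equivalence classes of quasi-elliptic Schur pairs of rank one and those of quasi-elliptic rings $B\subset\hat{D}_n$ of rank one, in the sense of definition \ref{D:weak}.
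\end{thm}

\begin{proof}
Every class of rings occurs, since the operator $U$ in proposition \ref{P:Schur} has $\Ord U^{\pm1}\le0$.

Call two pairs \emph{isomorphic} if there are an algebra isomorphism $\alpha\colon A\to A'$ and an $\Ord$-preserving linear bijection $\psi\colon W\to W'$ with $\psi(wa)=\psi(w)\alpha(a)$. By lemma \ref{L:action}(1),(3), the formula $\psi(f\diamond S)=(f\diamond U)\diamond S'$ shows that two pairs are isomorphic iff their rings are weakly equivalent.

By lemma \ref{L:theta}, a chain of moves gives such maps $\alpha$ and $\psi$, except that $\psi$ might shift $\Ord$ by a constant. This constant is zero, because $0$ is the least order in both $W$ and $W'$. It remains to join two isomorphic pairs of rank one by a chain.

Let $w_0=1\diamond S$, and let $H$ be a complement to $Kw_0$ in $W_{\le1}$. It has a basis $h_i=\partial_i\diamond S+c_iw_0$ with $c_i\in K$. The elements $L_i=h_iw_0^{-1}\in V$ have types $e_i$. Let $R$ be their operator \eqref{E:R}, and put $T=w_0^{-1}R^{-1}$. By corollary \ref{C:Schur} we have $RVR^{-1}=V$, so $T$ and $T^{-1}$ are admissible. By \eqref{E:values},
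\[
w_0\diamond T=1,\qquad h_i\diamond T=\partial_i .
\]
Make this move for $W$ and $H$, and likewise for $W'$ and $\psi(H)$. After rescaling $\psi$, we may then assume that both spaces contain $1,\partial_1,\dots,\partial_n$, that $\psi(1)=1$, and that $\psi$ maps $\langle\partial_1,\dots,\partial_n\rangle$ onto itself.

Since $1\in W$ and the rank is one, $A\subset W\subset\Quot A$. The maps $\alpha$ and $\psi$ agree on $A$. So the extension of $\alpha$ to the fields of fractions preserves $\Ord$ and agrees with $\psi$ on $W$. Its restriction to the algebra generated by $W$ is an algebraic linear change taking $(A,W)$ to $(A',W')$.
\end{proof}

\begin{ex}\label{Ex:counter}
We show that convergent changes do not suffice in theorem \ref{T:rankone}. Let $K=\mathbb{C}$ or $\mathbb{C}_p$, $n=2$ and $t=\partial_1\partial_2^{-1}$. For a sequence $c=(c_j)_{j\ge1}$ in $K^*$ put
\[
A=K[\partial_2,\ t\partial_2^2],\qquad
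W(c)=\bigoplus_{d\ge0}\Bigl\{\frac{f(t)}{\prod_{1\le j\le d/2}(t-c_j)}\,\partial_2^d\ \Big|\ f\in K[t],\ \deg f\le d\Bigr\}.
\]
The $d$-th summand has a basis of elements of types $(a,d-a)$, $0\le a\le d$. Multiplication by $\partial_2$ and by $t\partial_2^2=\partial_1\partial_2$ maps it into the summands $d+1$ and $d+2$. Also $W(c)\subset K(\partial_1,\partial_2)=\Quot A$. So $(A,W(c))$ is a quasi-elliptic Schur pair of rank one. (Finite generation of $W$ over $A$ is not assumed in \cite{Z}.)

Take $c_j=\varepsilon^j$ and $c_j'=1+\varepsilon^j$, where $0<|\varepsilon|<1$. The substitution $t\mapsto t-1$ in rational functions is an isomorphism from $(A,W(c))$ to $(A,W(c'))$. Hence the two rings are weakly equivalent.

The moves allowed in \cite{Z} are given by admissible operators, by the changes $\partial_2\mapsto\beta\partial_2+\gamma\partial_1$ with $\partial_1$ fixed, and by the changes $t\mapsto\beta t+\lambda$ with $\partial_2$ fixed; here $\beta\neq0$. A move with $\lambda\ne0$ requires the coefficients in $K[[t]]$ of all elements of $W$ to converge at $\lambda$, and hence on the disc $|t|<|\lambda|$. By lemma \ref{L:theta}, every composition of the other moves has the form $v\mapsto u\,\theta(v)$, where $u\ne0$ and $\theta$ is an $\Ord$-preserving endomorphism of the algebra $V$.

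We claim that the leading coefficients of the elements of $u\,\theta(W(c))$ have no common disc of convergence. The map $\theta$ induces an injective endomorphism of $K[[t]]=V_{\le0}/V_{\le-1}$. The image $\tau$ of $t$ is non-zero, and $\tau(0)=0$ because $\tau-a$ is a unit for all $a\in K^*$. The elements $1$, $\partial_2$, $t\partial_2$ and $\partial_2^{2j}/(t-c_j)$ of $W(c)$ go to elements with leading coefficients
\[
f,\qquad fg,\qquad fg\tau,\qquad fg^{2j}/(\tau-c_j)\quad(j\ge1),
\]
for some non-zero $f,g\in K[[t]]$. Suppose that all of them converge on a disc around $0$. Shrinking the disc, we may assume that $f$, $g$, $\tau$ converge on it and that $fg$ has no zeros there, except possibly at $0$. The non-constant function $\tau$ takes all sufficiently small values on this disc, and so takes the value $c_j$ for large $j$. Then the last function has a pole in the disc, a contradiction.

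So a chain of convergent moves starting at $W(c)$ never contains a move with $\lambda\neq0$. It cannot end at $W(c')$ either, since all coefficients of $W(c')$ converge for $|t|<1-|\varepsilon|$.

Over $\mathbb{C}_p$ it does not help to allow moves in both directions, because every move can already be reversed. Indeed, a series converging at $\lambda$ converges on the disc $|t|\le|\lambda|$, which translation by $\lambda$ preserves. For an admissible $T$, the equality $V=V\diamond T=u\,\theta(V)$ shows that $u$ is a unit and $\theta(V)=V$, so $T^{-1}$ is admissible.
\end{ex}

\end{document}
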